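\documentclass[a4paper,11pt,notitlepage]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title[Domains and the exact order of summation]{Domains of functions of $(C,\alpha)$-bounded operators and the exact order of summation}
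\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ff$ be an unbounded $\alpha$-admissible function on the unit disc and let $0\le\beta\le\alpha$. We determine exactly when the expansion of $\ff(T)$ in Ces\`aro sums of order $\beta$ describes the domain of $\ff(T)$ for all $(C,\alpha)$-bounded $T$ with $I-T$ of dense range. For $\beta=\alpha$ it always does, so the two additional hypotheses in a theorem of Abadias, Gal\'e and Lizama are not needed. For $\beta<\alpha$ the answer is given by a growth index of $\ff$, apart from one borderline case which is also settled. For the Poisson equation $(I-T)^sy=x$ the exact condition is $\beta>\alpha+s-1$, and it cannot be relaxed on Hilbert spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a bounded operator on a complex Banach space $X$, and suppose that $I-T$ has dense range. Two unbounded functions of $T$ are of particular interest in ergodic theory. One is $(I-T)^{-s}$, $0<s<1$, whose domain consists of the $x$ for which the fractional Poisson equation $(I-T)^sy=x$ can be solved. The other is $\log(I-T)$, which is formally the negative of the one-sided Hilbert transform $H_Tx=\sum_{n\ge1}n^{-1}T^nx$. When $T$ is power-bounded, each domain is the set of vectors on which the corresponding Taylor series converges. This is due to Derriennic and Lin \cite{DL} for the powers, and to Cohen, Cuny and Lin \cite{CCL} and Haase and Tomilov \cite{HT} for the logarithm. In \cite{HT} both facts are derived from a theorem on a class of functions called admissible.

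Abadias, Gal\'e and Lizama \cite{AGL} carried this theory over to $(C,\alpha)$-bounded operators, $\alpha>0$. Write $\Delta^{-\beta}\cT(n)$ for the Ces\`aro sums of $T$ of order $\beta$, and $D^\beta f$ for the fractional differences of the coefficients of $\ff(z)=\sum f(n)z^n$. The statement at issue is
\begin{equation}\label{char}
x\in\Dom\ff(T)\iff\sum_{n\ge0}D^\beta f(n)\,\Delta^{-\beta}\cT(n)x\ \text{ converges}.
\end{equation}
For $\beta=0$ the series is the Taylor series. The main theorem of that paper \cite[Th.~8.3]{AGL} gives \eqref{char} for $\beta=\alpha$, provided that $\ff$ is $\alpha$-admissible and satisfies two further conditions:
\begin{equation}\label{extra}
(1-z)\ff\in A^\alpha(\D),\qquad n^\alpha D^\alpha f(n)\to0.
\end{equation}
By separate computations, the case $\beta=0$ is obtained there for $(1-z)^{-s}$ when $\alpha<1-s$, and for the logarithm when $\alpha<1$ \cite[Ths.~9.3, 9.7]{AGL}. It is also shown that the approximate identities behind these two results break down at $\alpha=1-s$ and $\alpha=1$ \cite[Remarks 7.2, 7.4]{AGL}. The two theorems were later applied to uniform ergodicity by Cohen and Lin \cite{CL}. Rates of decay of the means, for which the power-bounded case is treated in \cite{GHT}, were studied further by Abadias and Gal\'e \cite{AG}.

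In this paper we decide \eqref{char} for every $\alpha$-admissible function and every order $0\le\beta\le\alpha$. We assume $\ff(1)=\infty$, since otherwise $\ff(T)$ is bounded. Put
\[
\ind\ff:=\inf\Big\{s\ge0:\ \sup_{0\le r\le r'<1}\frac{\ff(r')}{\ff(r)}\Big(\frac{1-r'}{1-r}\Big)^{s}<\infty\Big\}.
\]
This is the upper Matuszewska index \cite{BGT} of $t\mapsto\ff(1-1/t)$. It equals $s$ for $(1-z)^{-s}$ and $0$ for $-z^{-1}\log(1-z)$. Our main result, Theorem \ref{main}, says that \eqref{char} holds for all $(C,\alpha)$-bounded $T$ with $I-T$ of dense range \emph{if and only if}
\[
\beta=\alpha,\qquad\text{or}\qquad\beta>\alpha+\ind\ff-1,\qquad\text{or}\qquad\beta=\alpha-1\ \text{ and }\ nf(n)\to0 .
\]
Nothing is assumed beyond admissibility. The first alternative removes \eqref{extra} from \cite[Th.~8.3]{AGL}. The second contains the two results on Taylor series as special cases.

For the Poisson equation the condition reads $\beta>\alpha+s-1$, and we show that it remains necessary for $(C,\alpha)$-ergodic operators on Hilbert space (Theorem \ref{hilbert}). For the logarithm, the borderline order $\beta=\alpha-1$ works precisely for the $(C,\alpha)$-ergodic operators. In particular $H_T=-\log(I-T)$ whenever $T$ is mean ergodic and $I-T$ has dense range (Corollary \ref{log}).

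We keep the scheme of \cite{HT} and \cite{AGL}, in which the partial sums divided by $\ff$ serve as an approximate identity. The additional tool is renewal theory: $f$ is the renewal sequence of a random walk, and $D^\alpha f$ is a subsolution of the renewal equation.

Section \ref{pre} recalls the functional calculus. Section \ref{adm} treats the order $\beta=\alpha$ and Section \ref{low} the lower orders. The main theorem is proved in Section \ref{dom} and applied to the Poisson equation and the logarithm in Section \ref{poi}. Section \ref{hil} contains the Hilbert space example. The proof of one renewal estimate is postponed to an Appendix. Statement $m.n$ of \cite{AGL} means the $n$-th numbered statement in Section $m$ of its arXiv version.

\section{Preliminaries}\label{pre}

Sequences on $\N_0$ are extended by zero to the negative integers, and $h[x,y)$ denotes $\sum_{x\le n<y}h(n)$. Constants implied by $\lesssim$ and $\asymp$ may depend on $\ff$ and on the fixed exponents.

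For real $\gamma$ let $k^\gamma(n)$ be the $n$-th Taylor coefficient of $(1-z)^{-\gamma}$, so that $k^\gamma*k^{\gamma'}=k^{\gamma+\gamma'}$. If $\gamma>0$, then $k^\gamma$ is monotone on $\N_0$, $k^\gamma(n)\asymp(n+1)^{\gamma-1}$, and $k^{-\gamma}\in\ell^1$. If $0<\delta<1$, then $-k^{-\delta}(n)$, $n\ge1$, is positive, decreasing and $\asymp n^{-1-\delta}$. For $\gamma\ge0$ put
\[
W^{-\gamma}h(n):=\sum_{j\ge n}k^\gamma(j-n)h(j),\qquad D^\gamma h(n):=\sum_{j\ge n}k^{-\gamma}(j-n)h(j).
\]
By \cite[Section 2]{AGL},
\begin{equation}\label{DW}
D^\gamma W^{-\gamma}h=h\quad\text{whenever}\quad\sum_nk^\gamma(n)|h(n)|<\infty.
\end{equation}
The Ces\`aro sums and means of $T$ are
\[
Z^\gamma_n(z):=\sum_{j=0}^nk^\gamma(n-j)z^j,\qquad\Delta^{-\gamma}\cT(n):=Z_n^\gamma(T),\qquad M_T^\gamma(n):=\frac{Z_n^\gamma(T)}{k^{\gamma+1}(n)}.
\]
The operator is \emph{$(C,\gamma)$-bounded} if its means of order $\gamma$ are bounded, and \emph{$(C,\gamma)$-ergodic} if they converge strongly. Each property passes to higher orders.

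From now on $\alpha>0$ is fixed, and
\[
Z_n:=Z_n^\alpha,\qquad\omega(n):=k^{\alpha+1}(n)=Z_n(1),\qquad\alpha':=\min(\alpha,1).
\]
Note that $\omega(n)/\omega(n-1)=1+\alpha/n$ and $Z_n^\gamma=\sum_vk^{\gamma-\alpha}(n-v)Z_v$.

The space $A^\alpha=A^\alpha(\D)$ consists of the functions $\fh=\sum_{v\ge0}[\fh]_vZ_v$ with $\|\fh\|:=\sum_v|[\fh]_v|\,\omega(v)<\infty$. One has $[\fh]_v=D^\alpha h(v)$, where $h$ is the sequence of Taylor coefficients. We use three facts from \cite[Lemma 2.7, Ths.~2.11, 3.5]{ALMV}. First, $A^\alpha$ is an algebra and $\|\fh_1\fh_2\|\lesssim\|\fh_1\|\|\fh_2\|$. Second, for $(C,\alpha)$-bounded $T$, the map $\fh\mapsto\fh(T):=\sum[\fh]_vZ_v(T)$ is a bounded homomorphism. Third,
\begin{equation}\label{prod}
[Z_jZ_l]_v=k^\alpha(j+l-v)\big(\one_{\{j,l\le v\}}-\one_{\{j,l>v\}}\big).
\end{equation}
Since $(1-z)Z_v=Z_v-Z_{v+1}+k^\alpha(v+1)$, and $(1-z)\fh$ vanishes at $1$, we also have
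\begin{equation}\label{shift}
\|(1-z)\fh\|\le2\sum_{v\ge1}\big|[\fh]_v-[\fh]_{v-1}\big|\,\omega(v).
\end{equation}

\begin{lemma}\label{univ}
Let $T_\alpha$ be multiplication by $z$ on $A_0^\alpha:=\{\fh\in A^\alpha:\fh(1)=0\}$. Then $T_\alpha$ is $(C,\alpha)$-bounded, $I-T_\alpha$ has dense range, and $\|\fh(T_\alpha)\|\ge\|\fh\|/2$ for $\fh\in A_0^\alpha$.
\end{lemma}

\begin{proof}
The first claim holds because $\|Z_n\|=\omega(n)$. Put $\fh_n:=1-(Z_0+\dots+Z_n)/k^{\alpha+2}(n)\in A_0^\alpha$. Then $\|\fh_n\|\le2$, and $(1-z)\fh_n\to1-z$ by \eqref{shift}. The polynomial multiples of $1-z$ are dense in $A^\alpha_0$, so $\fh\fh_n\to\fh$ for all $\fh\in A_0^\alpha$. The other two claims follow.
\end{proof}

\section{Admissibility and approximate identities}\label{adm}

\begin{definition}[{\cite[Def.~5.5]{AGL}}]
A holomorphic function $\ff(z)=\sum f(n)z^n$ on $\D$ is \emph{$\alpha$-admissible} if:
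\begin{itemize}
\item[(i)] $f$ is bounded, $f\ge0$, $D^\alpha f\ge0$ and $W^{-\alpha}D^\alpha f=f$;
\item[(ii)] $\ff$ has no zeros, and the Taylor coefficients of $\fg:=1/\ff$, as well as their Weyl differences of order $\alpha$, are $\ge0$ at $n=0$ and $\le0$ for $n\ge1$.
\end{itemize}
\end{definition}

By \cite[Prop.~5.2]{AGL}, $\fg\in A^\alpha$, and the differences in (ii) are then the numbers $[\fg]_n$. The functions $(1-z)^{-s}$, $0<s<1$, and $\mathfrak L(z):=-z^{-1}\log(1-z)$ are admissible of every order. Further examples come from higher order log-convexity \cite[Section 6]{AGL}.

\medskip
{\bf Standing notation.} Let $\ff$ be $\alpha$-admissible with $\ff(1)=\infty$, and put
\[
a:=D^\alpha f,\qquad u:=a\,\omega,\qquad V(t):=\ff(1-1/t)\quad(t\ge1).
\]
Thus $\ff=\sum a(j)Z_j$ and $\sum k^\alpha(j)a(j)=f(0)<\infty$. As $\fg(1)=0$, we may multiply $\ff$ by a positive constant so that
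\[
\fg=1-\fp,\qquad\fp=\sum_{l\ge1}b(l)Z_l,\qquad b\ge0,\qquad\sum_lb(l)\omega(l)=1.
\]
The Taylor coefficients $p(i)=\sum_lb(l)k^\alpha(l-i)$ of $\fp$ form a probability distribution with $p(1)>0$. Its tails are
\begin{equation}\label{G}
G(m):=\sum_{i\ge m}p(i)=\sum_lb(l)\omega(l-m).
\end{equation}
From $\fg(z)/(1-z)=\sum_{m\ge0}G(m+1)z^m$ and the monotonicity of $G$ we obtain
\begin{equation}\label{V}
\frac t{V(t)}\asymp\sum_{1\le m\le t}G(m),\qquad G(m)\lesssim\frac1{V(m)},\qquad V(t)\le V(\lambda t)\le\lambda V(t)\quad(\lambda\ge1).
\end{equation}
In particular $0\le\ind\ff\le1$. Finally, for $N\ge1$ write
\[
\ff_N:=\sum_{j<N}a(j)Z_j,\qquad\fr_N:=1-\fg\ff_N,\qquad\mu_N(\fh):=\sum_{v\ge N}[\fh]_v\,\omega(v).
\]

\begin{lemma}\label{mass}
For $0\le i<N$ one has $\omega(i)G(N-i)\le\mu_N(\fp Z_i)\lesssim\omega(N)G(N-i)$.
\end{lemma}

\begin{proof}
Put $m=N-i$ and $v_0=\max(N,l)$. By \eqref{prod}, $\mu_N(Z_iZ_l)=\sum_{v=v_0}^{i+l}k^\alpha(i+l-v)\omega(v)$. Since $i+l\le2v_0$, this lies between $\omega(v_0)\omega(i+l-v_0)$ and a constant multiple of it. The last product is $\omega(N)\omega(l-m)$ if $l\le N$, and $\omega(l)\omega(i)$ if $l>N$. In both cases it lies between $\omega(i)\omega(l-m)$ and $\omega(N)\omega(l-m)$, because $\omega(n)/\omega(n-m)$ decreases for $n\ge m$. Multiply by $b(l)$, sum, and use \eqref{G}.
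\end{proof}

The next lemma is essentially \cite[Prop.~5.4, Th.~5.7]{AGL}. We include a short proof.

\begin{lemma}\label{pos}
We have
\begin{equation}\label{sub}
a(v)\le\sum_{l\le v}b(l)\sum_{i=0}^lk^\alpha(l-i)a(v-i),\qquad v\ge1.
\end{equation}
Moreover $\|\fr_N\|=1$, and
\begin{equation}\label{rN}
[\fr_N]_v=\begin{cases}\sum_{j<N,\ l\le v}k^\alpha(j+l-v)a(j)b(l),&v\ge N,\\[2pt] \sum_{j\ge N,\ l>v}k^\alpha(j+l-v)a(j)b(l),&v<N.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The Taylor coefficients of $\fp\ff_N$ converge boundedly to those of $\fp\ff=\ff-1$. As $k^{-\alpha}\in\ell^1$, it follows that $[\fp\ff_N]_v\to a(v)-\one_{\{v=0\}}$. By \eqref{prod} this says
\[
a(v)-\one_{\{v=0\}}=\Big(\sum_{j,l\le v}-\sum_{j,l>v}\Big)k^\alpha(j+l-v)a(j)b(l).
\]
Dropping the second sum gives \eqref{sub}. Inserting the identity and \eqref{prod} in $\fr_N=1-\ff_N+\fp\ff_N$ gives \eqref{rN}. All the coefficients are nonnegative, so $\|\fr_N\|=\fr_N(1)=1$.
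\end{proof}

\begin{lemma}\label{window}
For integers $x$ and $t\ge1$,
\[
f[x,x+t)\lesssim V(t),\qquad u[x,x+t)\lesssim V(t),\qquad f[0,t)\gtrsim V(t).
\]
Furthermore $u(n)\to0$.
\end{lemma}

\begin{proof}
From $\ff\fg=1$, and from Lemmas \ref{mass} and \ref{pos}, respectively,
\begin{equation}\label{last}
\sum_{i<N}f(i)G(N-i)=1,\qquad\sum_{i<N}u(i)G(N-i)\le\mu_N(\fp\ff_N)=\mu_N(\fr_N)\le1.
\end{equation}
For the two upper bounds we may take $x\ge0$, sum over $x<N\le x+2t$ and use \eqref{V}. For the lower bound, sum over $1\le N\le t$. In particular $u$ is bounded.

Next we check that $\sum G(m)=\infty$. The quantity $t^{-1}\sum_{0\le n<t}k^\alpha(j-n)$ tends to $0$ as $t\to\infty$, and it is $\lesssim k^\alpha(j)$, as one sees by separating $t\le j/2$ from $t>j/2$. By dominated convergence $f[0,t)=o(t)$. Hence $V(t)=o(t)$, and \eqref{V} gives the claim.

We finish by the argument of Erd\H os, Feller and Pollard \cite{EFP}. Multiply \eqref{sub} by $\omega(v)$. The $l$-th term on the right becomes $\lesssim b(l)\omega(l)\sup u$ if $l\le v/2$. It becomes $\lesssim b(l)\omega(l)\sup f$ if $v/2<l\le v$, because the inner sum is at most $f(v-l)$. For fixed $i$ we have $\omega(v)/\omega(v-i)\to1$. So dominated convergence gives
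\[
u(v)\le\sum_ip(i)u(v-i)+o(1),\qquad v\to\infty.
\]
Let $u(v_n)\to\lambda:=\limsup u$, with $v_n\to\infty$. Then $\lambda\le p(1)\liminf u(v_n-1)+(1-p(1))\lambda$, so $u(v_n-1)\to\lambda$. By induction $u(v_n-m)\to\lambda$ for every $m$. Now \eqref{last} yields $\lambda\sum G(m)\le1$, whence $\lambda=0$.
\end{proof}

\begin{theorem}\label{BAI}
For every $\alpha$-admissible $\ff$ with $\ff(1)=\infty$, one has $\|(1-z)\fr_N\|\to0$.
\end{theorem}

\begin{proof}
By \eqref{rN}, $[\fr_N]_v=\sum_{j,l}w_{j,l}(v)$, where $w_{j,l}(v)=a(j)b(l)k^\alpha(j+l-v)$ on the set of integers
\[
I_{j,l}=[\max(N,l),\,j+l]\ \text{ if }j<N,\qquad I_{j,l}=[0,\min(N,l))\ \text{ if }j\ge N,
\]
and $w_{j,l}=0$ elsewhere. The masses $m_{j,l}:=\sum_vw_{j,l}(v)\omega(v)$ add up to $1$. We claim that, for nonempty $I_{j,l}$,
\begin{equation}\label{piece}
\sum_{v\ge1}|w_{j,l}(v)-w_{j,l}(v-1)|\,\omega(v)\lesssim|I_{j,l}|^{-\alpha'}m_{j,l}.
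\end{equation}
Put $n=|I_{j,l}|$. If $j<N$, then $n\le N$, so $\omega$ varies by a bounded factor on $I_{j,l}$ and at the next integer. There $w_{j,l}$ is a multiple of the monotone sequence $k^\alpha(n-1),\dots,k^\alpha(0)$, whose maximum is $\asymp n^{\alpha-\alpha'}$ and whose sum is $\asymp n^\alpha$. If $j\ge N$, then $w_{j,l}$ is monotone on $I_{j,l}=[0,n)$ and comparable there to a constant $c$. The left side of \eqref{piece} is then $\lesssim cn^\alpha$, while $m_{j,l}\asymp cn^{\alpha+1}$. This proves \eqref{piece}.

Fix $K$. We show that the pieces with $1\le|I_{j,l}|\le K$ have total mass $o(1)$ as $N\to\infty$. If $j\ge N>K$, then $l\le K$, and the total is at most $C_K\sum_{j\ge N}k^\alpha(j)a(j)\to0$. If $j<N$, then
\[
m_{j,l}\le C_K\,a(j)b(l)\omega(j+l)\le C_K\,u(j)\,b(l)\omega(l).
\]
For each $l$ at most $K$ values of $j$ occur, and all satisfy $j\ge N-l$. Since $u(j)\to0$, dominated convergence in $l$ applies.

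By \eqref{shift} and \eqref{piece}, $\limsup_N\|(1-z)\fr_N\|\lesssim K^{-\alpha'}$ for every $K$.
\end{proof}

\section{Expansions of lower order}\label{low}

Let $0\le\beta\le\alpha$ and $\delta:=\alpha-\beta$. Tonelli's theorem and \eqref{DW} give
\begin{equation}\label{abeta}
D^\beta f=W^{-\delta}a\ge0,\qquad W^{-\beta}D^\beta f=f,\qquad D^\delta D^\beta f=a.
\end{equation}
We compare $\ff_N$ with the partial sums of order $\beta$, by putting
\[
\ff_N^\beta:=\sum_{j<N}D^\beta f(j)Z_j^\beta,\qquad\fe_N:=\ff_N^\beta-\ff_N.
\]
For $0<\eps\le1$ and $t\in\N$ define
\[
\rho_\eps(t):=t^{-\eps}\sum_{m=1}^tm^{\eps-1}G(m).
\]
This is comparable to a weighted average of the nonincreasing sequence $G$. Hence
\begin{equation}\label{rho}
G(t)\lesssim\rho_\eps(t),\qquad(t/t')^\eps\rho_\eps(t)\le\rho_\eps(t')\lesssim\rho_\eps(t)\quad(t\le t').
\end{equation}

\begin{lemma}\label{sign}
Let $\fh=\sum_{i<N}e(i)Z_i$ with $0\le e(0)\le\dots\le e(N-1)$. Then
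\[
\|\fg\fh\|\asymp N^\alpha\sum_{m=1}^Ne(N-m)G(m).
\]
\end{lemma}

\begin{proof}
For $v<N$, \eqref{prod} and the monotonicity of $e$ give
\[
[\fp\fh]_v\le\sum_lb(l)\sum_{i\le v}k^\alpha(i+l-v)e(i)\le e(v)\sum_lb(l)\omega(l)=e(v).
\]
So $[\fg\fh]_v\ge0$ for $v<N$, whereas $[\fg\fh]_v=-[\fp\fh]_v\le0$ for $v\ge N$. As $\fg\fh$ vanishes at $1$, we get $\|\fg\fh\|=2\mu_N(\fp\fh)$. Now apply Lemma \ref{mass}. For the lower bound, note that $e(N-m)G(m)$ is nonincreasing in $m$, so the terms with $m\le\lceil N/2\rceil$ carry at least half of the sum.
\end{proof}

\begin{proposition}\label{norm}
Let $0<\delta<1$ and $\eps=1-\delta$. Put $B_N:=\sum_{j\ge2N}u(j)(N/j)^{\alpha+\eps}$. Then
\begin{align}
\|\fg\fe_N\|&\asymp\sum_{t=1}^Nu(N+t-1)\rho_\eps(t)+\rho_\eps(N)B_N,\label{n1}\\
\|(1-z)\fe_N\|&\lesssim\sum_{t=1}^Nu(N+t-1)t^{-\eps}+N^{-\eps}B_N.\label{n2}
\end{align}
\end{proposition}

\begin{proof}
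Expand $Z_j^\beta=\sum_ik^{-\delta}(j-i)Z_i$ and use \eqref{abeta}. This gives $\fe_N=\sum_{i<N}e(i)Z_i$ with
\[
e(i)=\sum_{j\ge N}|k^{-\delta}(j-i)|\,D^\beta f(j),
\]
which is nondecreasing in $i$. Since $D^\beta f=W^{-\delta}a$,
\[
e(N-m)=\sum_{t\ge1}a(N+t-1)\sum_{w=0}^{t-1}|k^{-\delta}(m+w)|\,k^\delta(t-1-w)\asymp\sum_{t\ge1}\frac{a(N+t-1)\,t^\delta}{m^\delta(m+t)}.
\]
Indeed, the inner sum is $\asymp m^{-1-\delta}t^\delta$ when $t\le m$. When $t>m$, the terms with $w<t/2$ give $\asymp t^{\delta-1}m^{-\delta}$ and the others give $\lesssim1/t$.

By \eqref{rho}, the sum $\sum_{m\le N}G(m)t^\delta m^{-\delta}(m+t)^{-1}$ is $\asymp\rho_\eps(t)$ for $t\le N$ and $\asymp(N/t)^\eps\rho_\eps(N)$ for $t>N$. So Lemma \ref{sign} yields \eqref{n1}. By \eqref{shift}, $\|(1-z)\fe_N\|\le4\,\omega(N)e(N-1)$, which yields \eqref{n2}.
\end{proof}

The sequence $u$ need not be monotone, and the first sum in \eqref{n1} is sensitive to its local behaviour. The following estimate, proved in the Appendix, controls this.

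\begin{proposition}\label{local}
If $\ind\ff<1$, there is $\eta>0$ such that
\[
u[N,N+t)\lesssim V(t)^{1+\eta}V(N)^{-\eta}\quad\text{for all integers }1\le t\le N.
\]
\end{proposition}

\begin{theorem}\label{index}
Let $0<\delta<1$ and $\eps=1-\delta$. Then $\sup_N\|\fg\fe_N\|<\infty$ if and only if $\ind\ff<\eps$. In that case $\|(1-z)\fe_N\|\to0$.
\end{theorem}

\begin{proof}
Suppose that $\ind\ff<s<\eps$, so that $V(\lambda t)\lesssim\lambda^sV(t)$ for $\lambda\ge1$. By \eqref{V} and Lemma \ref{window},
\[
\rho_\eps(t)\lesssim t^{-\eps}\sum_{m\le t}\frac{m^{\eps-1}(t/m)^s}{V(t)}\lesssim\frac1{V(t)},\qquad B_N\lesssim\sum_{i\ge1}\frac{V(2^iN)}{2^{i(\alpha+\eps)}}\lesssim V(N).
\]
Group the integers $t\le N$ according to the inequalities $2^{-i-1}V(N)<V(t)\le2^{-i}V(N)$, $i\ge0$. Applying Proposition \ref{local} to the largest $t$ of each group, we get
\begin{equation}\label{forward}
\sum_{t=1}^N\frac{u(N+t-1)}{V(t)}\lesssim\sum_{i\ge0}2^{-i\eta}<\infty.
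\end{equation}
So \eqref{n1} is bounded. Moreover $t^{-\eps}V(t)\to0$, so the last term of \eqref{n2} tends to $0$. In the sum in \eqref{n2}, the terms with $t>t_0$ contribute $\lesssim\sup_{t>t_0}t^{-\eps}V(t)$, by \eqref{forward}. The terms with $t\le t_0$ tend to $0$ because $u(n)\to0$. Hence $\|(1-z)\fe_N\|\to0$.

Conversely, suppose that $\|\fg\fe_N\|$ is bounded. By \eqref{n1} and \eqref{rho}, $u[N,2N)\lesssim1/\rho_\eps(N)$. Put $x_n:=V(2^n)$, $r=1-2^{-n}$ and $r'=1-2^{-n-1}$. For $j\ge1$,
\[
0\le\frac{Z_j(r')-Z_j(r)}{\omega(j)}\lesssim\min\big(j2^{-n},\,2^n/j\big).
\]
The first bound follows from $Z_j(r)\ge r^j\omega(j)$. The second follows on splitting the sum defining $Z_j(r')$ at $j/2$. Since $\ff=\sum u(j)Z_j/\omega(j)$, we obtain from \eqref{rho} and $\eps<1$ that
\[
x_{n+1}-x_n\lesssim\sum_{i\ge0}2^{-|i-n|}\,u[2^i,2^{i+1})\lesssim\sum_{i\ge0}\frac{2^{-|i-n|}}{\rho_\eps(2^i)}\lesssim\frac1{\rho_\eps(2^n)}.
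\]
Set $d_n:=2^{n\eps}/x_n$, $\Sigma_n:=d_0+\dots+d_n$ and $h_n:=d_n/\Sigma_n\in(0,1]$. By \eqref{V},
\[
\Sigma_n\asymp\sum_{i\le n}2^{i(\eps-1)}\sum_{m\le2^i}G(m)\lesssim2^{n\eps}\rho_\eps(2^n).
\]
Therefore $x_{n+1}\le x_n(1+Ch_n)$. Also $\Sigma_{n+1}\le\Sigma_n(1+2h_n)$, because $d_{n+1}\le2d_n$. It follows that
\[
h_{n+1}\ge\frac{2^\eps h_n}{(1+Ch_n)(1+2h_n)}.
\]
Thus $h_{n+1}\ge h_n$ when $h_n$ is small enough, and $h_{n+1}\gtrsim h_n$ always. Hence $h:=\inf h_n>0$. Now $\Sigma_{n-1}\le(1-h)\Sigma_n$, so $d_n\le\Sigma_n\le(1-h)^i\Sigma_{n+i}\le h^{-1}(1-h)^id_{n+i}$. In other words,
\[
V(2^{n+i})\le h^{-1}\big(2^\eps(1-h)\big)^iV(2^n),\qquad n,i\ge0,
\]
and so $\ind\ff<\eps$.
\end{proof}

\section{Domains of operatorial functions}\label{dom}

Let $T$ be $(C,\alpha)$-bounded with $\overline{\Ran}(I-T)=X$. By Lemma \ref{pos} and Theorem \ref{BAI}, the operators $\fr_N(T)$ are uniformly bounded and tend to $0$ on $\Ran(I-T)$. Consequently
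\begin{equation}\label{strong}
\fg(T)\ff_N(T)\to I\quad\text{strongly}.
\end{equation}
So $\fg(T)$ is injective and has dense range. Thus $\fg$ is a regularizer of $\ff$ in the sense of \cite[Def.~4.4]{AGL}, and
\[
\ff(T)=\fg(T)^{-1},\qquad\Dom\ff(T)=\Ran\fg(T).
\]

\begin{theorem}\label{main}
Let $\alpha>0$ and $0\le\beta\le\alpha$, and let $\ff$ be $\alpha$-admissible with $\ff(1)=\infty$. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $\beta=\alpha$;
\item[(b)] $\beta>\alpha+\ind\ff-1$;
\item[(c)] $\beta=\alpha-1$ and $nf(n)\to0$.
\end{itemize}
Then, for every $(C,\alpha)$-bounded operator $T$ on a Banach space $X=\overline{\Ran}(I-T)$ and every $x\in X$, the following are equivalent:
\begin{itemize}
\item[(i)] $x\in\Dom\ff(T)$;
\item[(ii)] $\sum_{n\ge0}D^\beta f(n)\Delta^{-\beta}\cT(n)x$ converges in norm;
\item[(iii)] the same series converges weakly.
\end{itemize}
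When they hold, the sum of the series is $\ff(T)x$.

If none of {\rm(a), (b), (c)} holds, then {\rm(i)} does not imply {\rm(ii)} for the operator $T_\alpha$.
\end{theorem}

\begin{proof}
We begin with two remarks on the case $\delta=\alpha-\beta=1$. Here $Z_j^\beta=Z_j-Z_{j-1}$, and summation by parts gives
\begin{equation}\label{delta1}
\fe_N=D^\beta f(N)\,Z_{N-1}.
\end{equation}
Moreover,
\begin{equation}\label{equiv}
nf(n)\to0\iff n^\alpha D^\beta f(n)\to0.
\end{equation}
Indeed, $D^\beta f=W^{-1}a$ is nonincreasing, so $f(n)=\sum_jk^\beta(j)D^\beta f(n+j)\ge k^{\beta+1}(n)D^\beta f(2n)$. The opposite implication follows from $\sum_jk^\beta(j)(n+j)^{-\beta-1}\lesssim1/n$.

\emph{Sufficiency.} We claim that $\fg(T)\fe_N(T)\to0$ strongly. In case (a), $\fe_N=0$. In case (c), $\|\fe_N\|\to0$ by \eqref{delta1} and \eqref{equiv}. In case (b) with $\beta<\alpha$ we have $0<\delta<1$ and $\ind\ff<1-\delta$. Theorem \ref{index} then shows that the operators $\fg(T)\fe_N(T)$ are uniformly bounded and tend to $0$ on $\Ran(I-T)$. This proves the claim.

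By \eqref{strong}, $\fg(T)\ff_N^\beta(T)\to I$ strongly. If $x=\fg(T)y$, then $\ff_N^\beta(T)x\to y=\ff(T)x$. If $\ff_N^\beta(T)x\to y$ weakly, then applying $\fg(T)$ gives $x=\fg(T)y$. So (i), (ii) and (iii) are equivalent.

\emph{Necessity.} Let $\delta>0$, and suppose that the series converges in norm on $\Dom\ff(T_\alpha)=\fg A_0^\alpha$.

If $\delta<1$, the uniform boundedness principle and Lemma \ref{univ} show that $\|\fg\ff_N^\beta\|$ is bounded. As $\|\fg\ff_N\|\le2$, so is $\|\fg\fe_N\|$. Theorem \ref{index} gives (b).

Let $\delta\ge1$. From $Z_n^\beta=\sum_vk^{-\delta}(n-v)Z_v$ we get $\|Z_n^\beta\|\lesssim\omega(n)$. On the other hand $[(1-z)Z_n^\beta]_{n+1}=-1$, so $\|(1-z)Z_n^\beta\|\ge\omega(n)$. The space $\fg A_0^\alpha$ is dense in $A_0^\alpha$, so it contains an $\fh$ close enough to $1-z$ that $\|\fh Z_n^\beta\|\ge\omega(n)/2$ for all $n$. The terms of the series at $\fh$ tend to $0$, hence $n^\alpha D^\beta f(n)\to0$. Since
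\[
\sum_nk^{\beta+1}(n)D^\beta f(n)=\sum_nf(n)=\infty,
\]
this excludes $\delta>1$. For $\delta=1$ it gives (c), by \eqref{equiv}.
\end{proof}

\section{Fractional Poisson equation and the logarithm}\label{poi}

By \cite[Ex.~2.2]{AGL}, the coefficients $k^s(n)$ of $(1-z)^{-s}$ and $L(n)=1/(n+1)$ of $\mathfrak L$ satisfy
\[
D^\beta k^s(n)=\frac{\sin\pi s}{\pi}\,\frac{\Gamma(1-s+\beta)\Gamma(s+n)}{\Gamma(n+\beta+1)},\qquad D^\beta L(n)=\frac{\Gamma(\beta+1)\,n!}{\Gamma(n+\beta+2)}.
\]
Divide these by $n^{s-1-\beta}$ and $n^{-1-\beta}$ respectively. Consecutive terms of each quotient have ratio $1+O(n^{-2})$, so each quotient and its reciprocal have bounded variation. By Abel's test, the coefficients may therefore be replaced by these powers of $n$ when convergence is discussed.

\medskip
{\bf Fractional Poisson equation.} Theorem \ref{main} with $\ind(1-z)^{-s}=s$ gives the following.

\begin{corollary}\label{poisson}
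Let $0<s<1$ and $0\le\beta\le\alpha$. The equivalence
\[
x\in\Ran(I-T)^s\iff\sum_{n\ge1}n^{s-1-\beta}\Delta^{-\beta}\cT(n)x\ \text{ converges}
\]
holds for all $(C,\alpha)$-bounded $T$ with $I-T$ of dense range if and only if $\beta>\alpha+s-1$. In that case the solution of $(I-T)^sy=x$ is $y=\sum_{n\ge0}D^\beta k^s(n)\Delta^{-\beta}\cT(n)x$.
\end{corollary}

Lemma \ref{sign} also gives the exact rates for the means of order $\alpha+\eps$, which are asked for after \cite[Cor.~9.2]{AGL}. Upper estimates for the means of Ces\`aro bounded operators are the subject of \cite{AG}, and we claim no priority for the upper half of the next statement.

\begin{corollary}
Let $0<\eps\le1$ and let $T$ be $(C,\alpha)$-bounded. Then
\[
\|M_T^{\alpha+\eps}(n)\fg(T)\|\lesssim\rho_\eps(n)\sup_j\|M_T^\alpha(j)\|,\qquad n\ge1,
\]
and for $T=T_\alpha$ the two sides are comparable. For $\fg(T)=(I-T)^s$, the rate $\rho_\eps(n)$ is comparable to $n^{-s}$, $n^{-s}\log(n+1)$ or $n^{-\eps}$, according as $\eps>s$, $\eps=s$ or $\eps<s$.
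\end{corollary}

\begin{proof}
Apply Lemma \ref{sign} to $Z_n^{\alpha+\eps}=\sum_{i\le n}k^\eps(n-i)Z_i$, and use Lemma \ref{univ}. For $\fg=(1-z)^s$ one has $G(m)\asymp m^{-s}$.
\end{proof}

{\bf The logarithm and the Hilbert transform.} Recall from the proof of \cite[Th.~9.5]{AGL} that $\Dom\log(I-T)=\Dom\mathfrak L(T)$, and that $\log(I-T)=-T\mathfrak L(T)$ on this domain.

\begin{corollary}\label{log}
Let $T$ be $(C,\alpha)$-bounded with $I-T$ of dense range, and let $0\le\beta\le\alpha$. The equivalence
\[
x\in\Dom\log(I-T)\iff\sum_{n\ge1}n^{-1-\beta}\Delta^{-\beta}\cT(n)x\ \text{ converges}
\]
holds if $\beta>\alpha-1$. For $\beta=\alpha-1$ it holds if and only if $T$ is $(C,\alpha)$-ergodic. For $\beta<\alpha-1$ it fails when $T=T_\alpha$.

In particular, for $\alpha=1$ one has $H_T=-\log(I-T)$, domains included, if and only if $T$ is mean ergodic.
\end{corollary}

\begin{proof}
As $\ind\mathfrak L=0$, only $\beta=\alpha-1$ is not covered by Theorem \ref{main}. In this case \eqref{delta1} gives $\fe_N(T)=c_NM_T^\alpha(N-1)$, where $c_N$ has a positive limit.

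If $T$ is $(C,\alpha)$-ergodic, then $M_T^\alpha(n)\to0$ strongly, because the limit vanishes on $\Ran(I-T)$. So the expansions of orders $\alpha-1$ and $\alpha$ converge at the same vectors, with the same sum. Conversely, suppose that the expansion of order $\alpha-1$ converges on the dense subspace $\Dom\mathfrak L(T)$. Then $M_T^\alpha(n)x$ converges for $x$ in this subspace, and hence for all $x$.
\end{proof}

\section{Application to operators on Hilbert space}\label{hil}

The operator $T_\alpha$ acts on a space of $\ell^1$ type, so one may ask whether better geometry improves the threshold. For the Poisson equation it does not. We do not study this question for general $\ff$.

\begin{theorem}\label{hilbert}
Let $0<s<1$ and $0\le\beta\le\alpha+s-1$. There are a $(C,\alpha)$-ergodic operator $T$ on a separable Hilbert space, with $I-T$ of dense range, and a vector $x\in\Ran(I-T)^s$, such that the partial sums of $\sum_{n\ge1}n^{s-1-\beta}\Delta^{-\beta}\cT(n)x$ are unbounded.

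In particular, for $\alpha=1-s$ the series $\sum n^{s-1}T^nx$ may diverge although $(I-T)^sy=x$ is solvable.
\end{theorem}

We place Jordan blocks along a conditional basis. The use of such bases to produce Hilbert space counterexamples is classical; see \cite{MS}.

Let $\mathcal E$ have an orthonormal basis $e_0,e_1,\dots,e_\infty$. For an integer $d\ge\alpha+1$, let $J$ act by $e_0\mapsto e_1\mapsto\dots\mapsto e_{d-1}\mapsto e_\infty\mapsto0$ and annihilate the other basis vectors. Then $\|J\|=1$, $J^{d+1}=0$, and the rank one operator $R:=J^d$ does not depend on $d$. For $\varsigma=\pm1$, $\Lambda\in\pi\alpha/2+2\pi\N$ and $n\in\N$, define
\begin{gather*}
\lambda:=(d!\,e^d\Lambda^\alpha)^{1/d},\qquad\theta:=\Lambda/n,\qquad B:=(\lambda J-dI)/n,\\
U:=\exp(\varsigma i\theta I+B),\qquad\chi(t):=e^{\varsigma i\Lambda(t-1)}\,t^{-\alpha}(te^{1-t})^d.
\end{gather*}
The spectrum of $U$ is a point of $\D$. Also $\chi(1)=1$ and $|\chi(t)|\le e^\alpha(te^{1-t})^{d-\alpha}\le e^\alpha$ for $t\ge0$.

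\begin{lemma}\label{block}
Fix $d$, $\varsigma$ and $\eta>0$. If $\Lambda$ is large enough, then for all sufficiently large $n$, all $j\ge0$ and $t:=j/n$,
\begin{gather}
\big\|M_U^\alpha(j)-\one_{\{\Lambda t\le1\}}I-\Gamma(\alpha+1)\chi(t)R\big\|\le C\min\big(\Lambda t,(\Lambda t)^{-\alpha'}\big)+\eta,\label{b1}\\
\big\|\omega(n)^{-1}Z_n^{\alpha+s}(U)(I-U)^s-\Gamma(\alpha+1)e^{-\varsigma i\pi s}R\big\|\le\eta.\label{b2}
\end{gather}
Here $C$ depends only on $\alpha$.
\end{lemma}

\begin{proof}
As $\Lambda\to\infty$ we have $\lambda\to\infty$ and $\lambda/\Lambda\to0$. So $\varrho:=\theta+\|B\|/\theta\le\theta+(\lambda+d)/\Lambda$ is as small as we please, and we assume $\varrho\le1/4$. Constants in $O(\cdot)$ depend only on $\alpha$ and the exponents shown.

If $\Lambda t=j\theta\le1$, then $\|U^m-I\|=O(m\theta)$ for $m\le j$, and $|\chi(t)|\le e^d/\Lambda$. This gives \eqref{b1} in this range.

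Let $j\theta\ge1$, $\gamma>0$ and $|\xi-\varsigma i\theta|\le\theta/2$. Then $Z_j^\gamma(e^\xi)$ is the $j$-th Taylor coefficient of $w\mapsto(1-w)^{-\gamma}(1-e^\xi w)^{-1}$. Move the contour in Cauchy's formula to the boundary of the $1/(4j)$-neighbourhood of $[1,\infty)$. The pole $e^{-\xi}$ has imaginary part of modulus at least $\theta/3$, so its distance from the new contour is at least $\theta/12$. On that contour $|1-w|=1/(4j)$ or more, and $\int|w|^{-j-1}|dw|=O(1/j)$. Hence, with principal branches,
\[
Z_j^\gamma(e^\xi)=e^{j\xi}(1-e^{-\xi})^{-\gamma}+O(j^{\gamma-1}/\theta).
\]
The error is holomorphic in $\xi$, and $\|B\|\le\theta/4$. So Cauchy's estimates allow us to substitute $\varsigma i\theta I+B$ for $\xi$, and they give
\begin{equation}\label{asym}
\begin{split}
Z_j^\gamma(U)&=(\varsigma i\theta)^{-\gamma}e^{\varsigma i\Lambda t}e^{jB}\big(I+O(\varrho)\big)+O(j^{\gamma-1}/\theta),\\
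(I-U)^s&=(-\varsigma i\theta)^s\big(I+O(\varrho)\big).
\end{split}
\end{equation}
By the choice of $\lambda$,
\[
(\Lambda t)^{-\alpha}e^{jB}=|\chi(t)|R+(\Lambda t)^{-\alpha}e^{-dt}\sum_{m<d}\frac{(\lambda t)^m}{m!}J^m.
\]
The last term has norm at most $e(\Lambda t)^{-\alpha}$ if $\lambda t\le1$. If $\lambda t\ge1$, its norm is at most $e\,d!\,e^d\lambda^{-1}t^{d-1-\alpha}e^{-dt}\le C_d/\lambda$.

Finally, $\omega(j)^{-1}=\Gamma(\alpha+1)j^{-\alpha}(1+O(\theta))$, and $(\varsigma i)^{-\alpha}=e^{-\varsigma i\Lambda}$ by the choice of $\Lambda$. Now \eqref{asym} with $\gamma=\alpha$ gives \eqref{b1}. With $\gamma=\alpha+s$ and $j=n$ it gives \eqref{b2}, since $(\varsigma i)^{-s}(-\varsigma i)^s=e^{-\varsigma i\pi s}$ and the additive error becomes $O(\Lambda^{s-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hilbert}]
Replacing $\alpha$ by $\beta+1-s\in(0,\alpha]$, we may assume that $\beta=\alpha+s-1$.

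Take a Schauder basis of a Hilbert space $\mathcal H$ which is not unconditional \cite{Ba}, with coordinate projections $P_\nu$. The sums $\sum_{\nu\le K}P_\nu$ are uniformly bounded, and there are signs $\varsigma_\nu$ with $\sup_K\|\sum_{\nu\le K}\varsigma_\nu P_\nu\|=\infty$. Both facts persist if the $K$-th sum is restricted to the span $\mathcal H_K$ of the first $K$ basis vectors.

Start with $\tau_1=1/2$. Given $\tau_\nu$, choose successively:
\begin{itemize}
\item $d_\nu$ so large that $|\chi_\nu(t)|\le2^{-\nu}$ for $|t-1|\ge\tau_\nu$;
\item $\Lambda_\nu$, at least twice its predecessor, so that Lemma \ref{block} holds for $d_\nu$, $\varsigma_\nu$ and $\eta=2^{-\nu}$;
\item $0<\tau_{\nu+1}<\tau_\nu$ so small that $|\chi_\nu(t)-1|\le2^{-\nu}$ for $|t-1|\le\tau_{\nu+1}$.
\end{itemize}
The first choice is possible because $|\chi_\nu|$ does not involve $\Lambda_\nu$. For each $K$ choose $n=n_K$ large enough for the first $K$ sets of parameters. Let $U_1,\dots,U_K$ be the resulting operators, and put
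\[
S_K:=\sum_{\nu\le K}U_\nu\otimes P_\nu\quad\text{on }\mathcal E\otimes\mathcal H_K.
\]
Functions of $S_K$ are computed term by term.

Let $t=j/n_K$. The errors in \eqref{b1} have bounded sum over $\nu$, because $(\Lambda_\nu)$ is lacunary. At most one $\nu$ satisfies $\tau_{\nu+1}<|t-1|<\tau_\nu$. Therefore, uniformly in $j$ and $K$,
\[
M_{S_K}^\alpha(j)=I\otimes\sum_{\nu\le K,\ \Lambda_\nu t\le1}P_\nu+\Gamma(\alpha+1)\,R\otimes\sum_{\nu\le K,\ |t-1|\le\tau_{\nu+1}}P_\nu+O(1).
\]
Both sums run over initial segments of $\N$, so these means are uniformly bounded. Hence $T:=\bigoplus_KS_K$ is bounded (take $j=1$) and $(C,\alpha)$-bounded. Each $S_K$ has spectrum in $\D$, so $I-T$ has dense range and $M_T^\alpha(j)\to0$ strongly.

On the other hand, by \eqref{b2},
\[
\frac{Z_{n_K}^{\alpha+s}(S_K)(I-S_K)^s}{\omega(n_K)}=\Gamma(\alpha+1)\,R\otimes\Big(\cos(\pi s)I-i\sin(\pi s)\sum_{\nu\le K}\varsigma_\nu P_\nu\Big)+O(1),
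\]
which is unbounded in $K$. By the uniform boundedness principle, there is $x\in\Ran(I-T)^s$ for which
\[
n^{-\alpha}\Delta^{-(\alpha+s)}\cT(n)x=n^{-\alpha}\sum_{j\le n}\Delta^{-\beta}\cT(j)x
\]
is unbounded. By Abel summation, the partial sums of $\sum n^{-\alpha}\Delta^{-\beta}\cT(n)x$ are unbounded too. Since $-\alpha=s-1-\beta$, the theorem follows.
\end{proof}

\section{Appendix}

Here we prove Proposition \ref{local}. The separation of long and short steps in Step 3 is a familiar device in renewal theory with infinite mean; see for instance \cite{CD}.

Take $s$ with $\ind\ff<s<1$. By \eqref{V}, $\sum_{m\le\lambda t}G(m)\gtrsim\lambda^{1-s}\sum_{m\le t}G(m)$. For a fixed large $\lambda$ the left side is thus at least $2\sum_{m\le t}G(m)$, and so $\lambda tG(t)\ge\sum_{m\le t}G(m)$. Hence
\[
G(t)\asymp1/V(t),\qquad t\in\N.
\]
Let $(S_n)$ be a random walk with $S_0=0$ and step law $p$. Since $\ff=\sum_n\fp^n$, we have $f(j)=\sum_n\PP(S_n=j)$. For $y>0$, let $\tau_y$ be the first $n$ with $S_n>y$. By Lemma \ref{window}, there is $c\in(0,1)$ such that, for all $y>0$,
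\begin{equation}\label{jump}
\PP(\text{the step at time }\tau_y\text{ exceeds }4y)=G(\lfloor4y\rfloor+1)\sum_{j\le y}f(j)\ge c.
\end{equation}
Fix an integer $t\ge1$. No constant below depends on $t$.

\medskip
\emph{Step 1. There are $\eta\in(0,1)$ and $C_0$ such that, for all integers $x$,}
\begin{equation}\label{step1}
w(x):=f[x,x+t)\le C_0V(t)^{1+\eta}V(\max(x,t))^{-\eta}.
\end{equation}
For $x\le t$ this is Lemma \ref{window}, which fixes $C_0$. Let $x>t$, and assume \eqref{step1} for all smaller integers. Put $Y:=x-S_{\tau_{x/2}}<x/2$. The strong Markov property gives $w(x)=\EE\,w(Y)$. We have $w(Y)=0$ when $Y\le-t$, and this event has probability at least $c$, by \eqref{jump}.

If $y$ is an integer with $t\le y\le x/4$, the event $-t<Y\le y$ requires a last step of size at least $x/4$. Hence
\[
\PP(-t<Y\le y)\le\sum_{i\ge x/4}p(i)\,f[x-y-i,\,x+t-i)\lesssim\frac{V(y)}{V(x)}.
\]
For $y>x/4$ the final bound is trivial, by \eqref{V}. So the variable $Q:=\one_{\{Y>-t\}}V(x)/V(\max(Y,t))$ satisfies $\PP(Q>0)\le1-c$ and $\PP(Q\ge\lambda)\le C/\lambda$ for $\lambda\ge1$. Thus
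\[
\EE\,Q^\eta\le1-c+\int_1^\infty\eta\lambda^{\eta-1}\frac C\lambda\,d\lambda=1-c+\frac{C\eta}{1-\eta}\le1
\]
for a small $\eta$ which depends only on $c$ and $C$. By the induction hypothesis, $w(x)\le C_0V(t)^{1+\eta}V(x)^{-\eta}\,\EE\,Q^\eta$. This proves \eqref{step1}.

\medskip
\emph{Step 2. For integers $N\ge t$ and $x\le N$,}
\begin{equation}\label{step2}
(f*f)[x,x+t)\lesssim V(t)^{1+\eta}V(N)^{1-\eta}.
\end{equation}
If $x\le2t$, the left side is at most $f[0,3t)^2\lesssim V(t)^2$. Let $x>2t$. In a pair of indices with sum in $[x,x+t)$, the smaller is less than $x$ and the larger is at least $x/2$. Sum first over the larger index, using \eqref{step1}. This gives the bound $2f[0,x)\,C_0V(t)^{1+\eta}V(x/2)^{-\eta}\lesssim V(t)^{1+\eta}V(x)^{1-\eta}$, as required.

\medskip
\emph{Step 3. Passage from $f$ to $u$.} Let $N\ge4t$ and $\ell:=\theta N$, where $\theta\in(0,1/4]$ will be chosen below. Put
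\[
p_\ell(i):=\sum_{l\le\ell}b(l)k^\alpha(l-i),\qquad b_\ell(l):=b(l)\one_{\{l>\ell\}}.
\]
Then $p_\ell\le p\one_{[0,\ell]}$. The inner sum in \eqref{sub} is at most $f(v-l)$, so
\[
a(v)\le(p_\ell*a)(v)+(b_\ell*f)(v),\qquad v\ge1.
\]
Take $v\ge N$. Apply this inequality again to every term $a(v-i)$ with $i\le N/2$, and continue in the same way. After $n$ applications, the terms still to be expanded add up to at most $\PP(\tau_{N/2}>n)\sup a$, which tends to $0$. Since $\sum_np_\ell^{*n}\le f$, we obtain
\begin{equation}\label{iter}
a(v)\le\sum_{N/2<i\le N/2+\ell}\nu(i)\,a(v-i)+(b_\ell*f*f)(v).
\end{equation}
Here $\nu\ge0$ does not depend on $v$. Its total mass is at most the probability that the walk makes no step larger than $\ell$ up to time $\tau_{N/2}$.

Divide the walk into rounds, each ending as soon as the walk has advanced by more than $\ell/4$. By \eqref{jump}, each round independently contains a step larger than $\ell$ with probability at least $c$. A round with no such step advances by at most $5\ell/4$. So the mass of $\nu$ is at most $(1-c)^{\lfloor2/(5\theta)\rfloor}$. Fix $\theta$ so that this is at most $4^{-\alpha-1}/2$.

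By \eqref{G}, $\omega(m)\sum_{l\ge2m}b(l)\le G(m)$. Together with \eqref{V}, this gives $\sum_lb_\ell(l)\lesssim N^{-\alpha}/V(N)$. Define
\[
\Psi(x):=x^\alpha V(x)^\eta\,V(t)^{-1-\eta}\,a[x,x+t),\qquad x\ge t.
\]
Sum \eqref{iter} over $N\le v<N+t$, and use \eqref{step2} and \eqref{V}. We get
\[
\Psi(N)\le\tfrac12\max_{N/4\le x<N/2}\Psi(x)+C,\qquad N\ge4t.
\]
For $t\le N<4t$, Lemma \ref{window} gives $\Psi(N)\lesssim1$. By induction, $\Psi$ is bounded independently of $t$. Since $u[N,N+t)\lesssim N^\alpha a[N,N+t)$ for $t\le N$, Proposition \ref{local} follows.\qed

\end{document}
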